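\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}{Construction}
\newtheorem{remark}{Remark}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title{Tight Bounds on Codes over Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The tree distance between two labeled trees over $n$ nodes is the number of edges of one that are missing from the other. A code of tree distance $d$ corrects $d-1$ edge erasures. For fixed $d$, the largest size $A(n,d)$ of such a code was known to lie between $\Omega(n^{n-2d})$ and $\cO(n^{n-d-1})$. We close this gap and prove that $A(n,d)=\Theta(n^{n-2d})$. The upper bound holds for all $d$ in the form $(Cd)^dn^{n-2d}$, with an absolute constant $C$. It determines the minimum redundancy asymptotically for $d=n^{o(1)}$, and within a factor of $6/5+o(1)$ for every $d$. For large distances, we show that $A(n,n-k)=((1/2+o(1))n)^k$ when $\sqrt n\log n\ll k\ll n$, and that $A(n,n-3)=(1/2+o(1))n^2$ along an infinite sequence of $n$. Lastly, we prove that for every radius up to $n-5$ the star has the smallest ball and the path tree has the largest. This settles a conjecture of Yohananov and Yaakobi.
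\end{abstract}

\section{Introduction}\label{sec:intro}

Labeled trees describe the pointers of a data structure, the syntax of a program and the routes of a network. When some edges of a tree are lost, a forest remains, and this forest can usually be completed to a tree in many ways. Yohananov and Yaakobi~\cite{YY} introduced \emph{codes over trees} in order to make the completion unique. The relevant metric is the \emph{tree distance}, which counts the edges that must be replaced to turn one tree into another. The central quantity is $A(n,d)$, the largest number of trees over $n$ nodes with pairwise distance at least $d$.

For fixed $d$, it was proved in~\cite{YY} that
\begin{equation}\label{eq:old}
\Omega(n^{n-2d})\le A(n,d)\le \cO(n^{n-d-1}).
\end{equation}
The lower bound comes from BCH codes and the upper bound from sphere packing. The same work found $A(n,n-1)=\lfloor n/2\rfloor$ and $A(n,n-2)=n$. It asked for better bounds on $A(n,d)$ and for an optimal construction with $d=n-3$. It also conjectured that, for a fixed radius and large $n$, the ball around a star is the smallest and the ball around a path tree is the largest.

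The closest later work is by Li, Zhong, Chen and Zhang~\cite{LZCZ}. They proved that $A(n,d)\le n^{n-d}/(n-d+1)$ for all $d\le n-2$, and they improved the lower bound for $d\ge 2\sqrt n$. For $k=o(n)$ they obtained
\begin{equation}\label{eq:oldk}
\Big(\frac{k}{2e}\Big)^k\le A(n,n-k)\le\Big(\big(\tfrac12+o(1)\big)n\Big)^{k}.
\end{equation}
They also showed that $n+\lfloor n/2\rfloor\le A(n,n-3)\le n(n+2)/2$ for $n\ge 13$, and guessed that the upper bound is close to the truth. For fixed $d$, the two exponents in~\eqref{eq:old} were left unchanged.

We show that the lower bound in~\eqref{eq:old} has the correct order. The sphere packing bound is weak because almost all forests with $d$ components consist of one giant component and $d-1$ tiny ones. We pack only forests whose components are all substantial. Such forests are rare, yet a typical tree contains many of them. The main difficulty is that a code may consist of atypical trees. We show that in this case its codewords contain forests that are rarer still.

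The remaining sections are arranged as follows. Section~\ref{sec:defs} fixes the notation and Section~\ref{sec:main} states the results. Section~\ref{sec:upper} proves the upper bound. Section~\ref{sec:balls} studies the average ball and the extremal balls. Section~\ref{sec:const} presents three constructions, and Section~\ref{sec:conc} lists what remains open.

\section{Definitions and Preliminaries}\label{sec:defs}

We follow the notation of~\cite{YY}. The node set is $V_n=\{v_0,\dots,v_{n-1}\}$, and an edge is written $\langle v_i,v_j\rangle$. The set of trees over $V_n$ is $\bT(n)$, and $|\bT(n)|=n^{n-2}$. The set of forests over $V_n$ with $d$ connected components is $\bF(n,d)$. Logarithms are binary, and $\langle a\rangle_N$ is the residue of $a$ modulo $N$.

\begin{definition}
The \emph{tree distance} between $T_1=(V_n,E_1)$ and $T_2=(V_n,E_2)$ is $d_\cT(T_1,T_2)=n-1-|E_1\cap E_2|$. A $\cT$-$(n,M,d)$ \emph{code} is a set of $M$ trees of $\bT(n)$, called \emph{codeword-trees}, with pairwise distance at least $d$. The largest such $M$ is $A(n,d)$. The \emph{minimum redundancy} is $r(n,d)=(n-2)\log n-\log A(n,d)$.
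\end{definition}

\begin{definition}
The number of trees within distance $t$ of $T$ is $V_T(n,t)$, and its average over $T\in\bT(n)$ is $V(n,t)$. We write $V^\star(n,t)$ when $T$ is a star and $V^-(n,t)$ when $T$ is a path tree.
\end{definition}

Two classical formulas are used~\cite{Moon}.
\begin{itemize}
\item[(F1)] Given $s\ge1$ nodes, there are $sn^{n-s-1}$ forests over $V_n$ in which every component contains exactly one of them.
\item[(F2)] A forest with components $C_1,\dots,C_d$ is contained in exactly $n^{d-2}\prod_i|C_i|$ trees.
\end{itemize}

\begin{lemma}\label{lem:pack}
Let $\mathcal F\subseteq\bF(n,d)$ and $N>0$. In a $\cT$-$(n,M,d)$ code, at most $|\mathcal F|/N$ codeword-trees contain $N$ or more forests of $\mathcal F$.
\end{lemma}
\begin{IEEEproof}
Two trees that contain the same forest of $\bF(n,d)$ share $n-d$ edges, so their distance is less than $d$.
\end{IEEEproof}

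Root a tree at $v_0$ and erase the edges from $v_1,\dots,v_{d-1}$ to their parents. The resulting forest separates $v_0,\dots,v_{d-1}$. Furthermore, every tree contains $\binom{n-1}{k}$ forests with $k$ edges, out of at most $\binom{n(n-1)/2}{k}$. Lemma~\ref{lem:pack} and (F1) therefore give the following bounds, which appear in slightly stronger form in~\cite{LZCZ}:
\begin{equation}\label{eq:easy}
A(n,d)\le n^{n-d},\qquad A(n,n-k)\le\Big(\frac{n^2}{2(n-k)}\Big)^k .
\end{equation}

\section{Main Results}\label{sec:main}

Our main theorem closes the gap in~\eqref{eq:old}.

\begin{theorem}\label{th:main}
There is an absolute constant $C$ such that, for all $2\le d<n$,
\[
n^{n-2d}\le A(n,d)\le (Cd)^d\,n^{n-2d}.
\]
In particular, for every fixed $d$,
\[
A(n,d)=\Theta(n^{n-2d})\qquad\text{and}\qquad r(n,d)=2(d-1)\log n+\cO(1).
\]
\end{theorem}

The new part is the upper bound, which is Theorem~\ref{th:upper}. The lower bound is that of~\cite{YY} with an explicit constant, and is given in Theorem~\ref{th:GS}. Combining these two theorems with Corollary~\ref{cor:GV} bounds the redundancy for every distance.

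\begin{theorem}\label{th:red}
Let $2\le d<n$ and $R=(d-1)\log(n^2/d)$. Then
\[
R-\cO(d)\le r(n,d)\le R+(d-1)\min\Big\{\log d,\ \tfrac12\log\frac nd\Big\}+\cO(d),
\]
with absolute implied constants. Hence $r(n,d)=(1+o(1))R$ if $d=n^{o(1)}$ or $d=n^{1-o(1)}$. For every $d$, we have $(1-o(1))R\le r(n,d)\le(6/5+o(1))R$.
\end{theorem}

The last assertion holds since the minimum is at most $\frac15\log d+\frac45\cdot\frac12\log\frac nd=\frac15\log(n^2/d)$. For $d=n^\alpha$ with $0<\alpha<1$, the results of~\cite{YY,LZCZ} place $r(n,d)/(d\log n)$ asymptotically between $1$ and $\min\{2,3-2\alpha\}$. Theorem~\ref{th:red} places it between $2-\alpha$ and $\min\{2,(5-3\alpha)/2\}$.

When $d$ is close to $n$, the size of the code is more informative than its redundancy.

\begin{theorem}\label{th:large}
The following hold as $n\to\infty$.
\begin{enumerate}
\item[a)] If $k=o(n)$ and $k/(\sqrt n\log n)\to\infty$, then $A(n,n-k)=((1/2+o(1))n)^k$.
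\item[b)] If $k/\sqrt n\to\infty$, then $\log A(n,n-k)=(1+o(1))k\log n$.
\item[c)] Uniformly for $1\le k<n$, $\log A(n,n-k)=\Theta(k\log n)$.
\item[d)] If $n=2^p+2$ with $p$ prime, then $A(n,n-3)=(1/2+o(1))n^2$.
\end{enumerate}
\end{theorem}

Part a) shows that the upper bound in~\eqref{eq:oldk} is sharp in that range. Part d) gives an asymptotically optimal construction for $d=n-3$ for infinitely many $n$. Parts a)--c) are proved in Section~\ref{sub:tour}, and part d) in Section~\ref{sub:n3}.

Lastly, Section~\ref{sub:ext} proves the conjecture of~\cite{YY}, with no need for the radius to be fixed.

\begin{theorem}\label{th:ball}
For all $0\le t\le n-5$ and all $T\in\bT(n)$,
\[
V^\star(n,t)\le V_T(n,t)\le V^-(n,t).
\]
\end{theorem}

\section{Upper Bounds on Codes over Trees}\label{sec:upper}

We describe a tree by the subtree that a few fixed nodes span, as is customary in the theory of random trees~\cite{Aldous}. We then split the code into classes and apply Lemma~\ref{lem:pack} to each class with its own family of forests. Until the proof of Theorem~\ref{th:upper}, assume that $d\ge2$ and
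\[
m=15d\le n,\qquad \lambda=\sqrt{n/m}\ge1 .
\]
The nodes $v_0,\dots,v_{m-1}$ are called \emph{marked}.

\subsection{The Core of a Forest}

\begin{definition}
A forest is \emph{admissible} if each of its components contains a marked node. Its \emph{core} is the union, over the components, of the smallest subtree containing all marked nodes of the component. A \emph{junction} is a node that is marked or has degree at least three in the core. A \emph{segment} is a path of the core that joins two junctions and has no junction in its interior. Its \emph{length} is its number of edges. The \emph{shape} is the forest whose nodes are the junctions and whose edges are the segments, with the labels of the unmarked junctions forgotten.
\end{definition}

The segments partition the edges of the core, and the unmarked nodes of a shape have degree at least three. Suppose that a component has $\mu\ge2$ marked nodes and $b$ unmarked junctions. Summing degrees gives $2(\mu+b-1)\ge\mu+3b$, so $b\le\mu-2$. Thus the component has at most $2\mu-3$ segments. In particular, every shape has at most $2m$ nodes.

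The next lemma shows that forests with few segments, or with many short segments, are rare. Let
\[
K=\frac{2^{12m}}{d!}\,n^{n-1}\lambda^{1-2m}.
\]

\begin{lemma}\label{lem:count}
Let $0\le h\le g$ be integers and $1\le\rho\le\lambda$. The number of admissible forests in $\bF(n,d)$ that have at most $g$ segments, of which at most $h$ are longer than $\rho$, is at most $K\lambda^h\rho^{g-h}$. In particular, at most $K\lambda^g$ admissible forests in $\bF(n,d)$ have at most $g$ segments.
\end{lemma}
\begin{IEEEproof}
First we count the shapes. For each shape, fix a root and a plane embedding of every component. Order the components in any of the $d!$ ways and join their roots to a new root. The result is a plane tree with at most $2m$ edges, in which $m$ of the non-root nodes are labeled. It determines both the shape and the order. There are at most $\binom{4m}{2m}\le16^m$ plane trees with at most $2m$ edges, and each has at most $(2m)^m$ labelings. Hence there are at most $(32m)^m/d!$ shapes.

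Now fix a shape and the lengths $\ell_1,\dots,\ell_{g'}$ of its segments. The core has $s=d+\sum_i\ell_i$ nodes, where $m\le s\le n$. The number of ways to label its unmarked nodes is at most
\[
\prod_{i=m}^{s-1}(n-i)\le n^{s-m}\exp\Big(-\frac{s^2-s-m^2+m}{2n}\Big)\le n^{s-m}e^{m-s^2/(2n)} .
\]
Deleting the edges of the core leaves a forest with exactly one core node in each component. By (F1), the core can therefore be completed in at most $sn^{n-s-1}$ ways. We have $s\le\lambda e^{s/\lambda}$. Also, $(s/\lambda-2m)^2\ge0$ gives $s^2/(2n)\ge 2s/\lambda-2m$. So the number of forests with this shape and these lengths is at most
\begin{equation}\label{eq:lengths}
s\,n^{n-m-1}e^{m-s^2/(2n)}\le e^{3m}\lambda\, n^{n-m-1}\prod_{i=1}^{g'}e^{-\ell_i/\lambda}.
\end{equation}

The set of segments longer than $\rho$ can be chosen in at most $4^m$ ways. Let $h'\le h$ be its size. Since $\sum_{\ell\ge1}e^{-\ell/\lambda}\le\lambda$ and $\sum_{1\le\ell\le\rho}e^{-\ell/\lambda}\le\rho$, the product in~\eqref{eq:lengths} sums over all lengths to at most
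\[
(\lambda/\rho)^{h'}\rho^{g'}\le(\lambda/\rho)^h\rho^g .
\]
Altogether the number of forests is at most
\[
\frac{(128e^3)^m}{d!}\Big(\frac mn\Big)^m\lambda\,n^{n-1}\lambda^h\rho^{g-h}.
\]
The lemma follows from $128e^3<2^{12}$ and $m/n=\lambda^{-2}$.
\end{IEEEproof}

\subsection{The Choice of the Erased Edges}

Let $T\in\bT(n)$ and let $S$ be its shape. A segment of $T$ is \emph{inner} if neither of its ends is a leaf of $S$. An \emph{inner matching} is a set of $d-1$ inner segments, no two of which share an end.

\begin{lemma}\label{lem:cut}
Erase one edge from each segment of an inner matching of $T$. The resulting forest $F\in\bF(n,d)$ is admissible and has at most $27d$ segments. All but at most $2d$ of them are segments of $T$.
\end{lemma}
\begin{IEEEproof}
Let $S'$ be obtained from $S$ by deleting the matching. Its $d$ components lie in the $d$ distinct components of $F$. Every node of $S$ loses at most one edge, and the leaves lose none. So $S'$ has no isolated node, and its unmarked nodes have degree at least two. Each component of $S'$ thus has at least two leaves, and all its leaves are marked. It follows that every component of $F$ has at least two marked nodes. Hence $F$ has at most $2m-3d=27d$ segments.

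The core of $F$ is the union of the segments in $S'$. Two such segments merge in $F$ only at an unmarked node of degree two in $S'$. Such a node is an end of a deleted segment, so there are at most $2(d-1)$ of them.
\end{IEEEproof}

\begin{lemma}\label{lem:match}
If $T$ has no inner matching whose segments all have length at least $x$, then $T$ has at most $24d$ segments of length at least $x$.
\end{lemma}
\begin{IEEEproof}
Let $g$ be the number of segments of $T$, and let $h$ be the number of those with length at least $x$. The tree $S$ is bipartite. By K\H{o}nig's theorem, some set $W$ of at most $d-2$ nodes meets every inner segment of length at least $x$. Let $\Delta$ be the sum of the degrees in $S$ of the nodes of $W$. At most $m$ segments are not inner, so
\[
h\le m+\Delta .
\]
Since $S$ has $g+1$ nodes, $\sum_{v\in S}(3-\deg_S v)=g+3$. Outside $W$, a marked node contributes at most $2$ to this sum and an unmarked node contributes at most $0$. Therefore
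\[
h\le g\le 2m+3|W|-\Delta .
\]
Adding the two bounds gives $2h\le 3m+3d=48d$.
\end{IEEEproof}

\subsection{The Upper Bound}

We have not tried to optimize the constant in the next theorem.

\begin{theorem}\label{th:upper}
For all $2\le d<n$, it holds that $A(n,d)\le(2^{191}d)^d\,n^{n-2d}$.
\end{theorem}
\begin{IEEEproof}
If $n<15d$, then~\eqref{eq:easy} gives $A(n,d)\le(15d)^dn^{n-2d}$. So assume that $n\ge15d$, and fix a $\cT$-$(n,M,d)$ code. Let $\Lambda$ be the largest power of two not exceeding $\lambda$. For a codeword-tree $T$, let $\tau(T)$ be the largest $\tau\in\{1,2,4,\dots,\Lambda\}$ such that $T$ has an inner matching whose segments all have length at least $\tau$. Put $\tau(T)=0$ if $T$ has no inner matching. We count the codeword-trees according to $\tau(T)$.

\textbf{Case 1:} $\tau(T)=\Lambda$. By Lemma~\ref{lem:cut}, $T$ contains at least $\Lambda^{d-1}\ge(\lambda/2)^{d-1}$ admissible forests of $\bF(n,d)$ with at most $27d$ segments. By Lemmas~\ref{lem:pack} and~\ref{lem:count}, the number of such codeword-trees is at most
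\[
\frac{K\lambda^{27d}}{(\lambda/2)^{d-1}}=2^{d-1}K\lambda^{26d+1}.
\]

\textbf{Case 2:} $\tau(T)=\tau$, where $1\le\tau<\Lambda$. By the maximality of $\tau$ and Lemma~\ref{lem:match}, $T$ has at most $24d$ segments of length at least $2\tau$. By Lemma~\ref{lem:cut}, $T$ contains at least $\tau^{d-1}$ admissible forests of $\bF(n,d)$ with at most $27d$ segments, of which at most $26d$ are longer than $2\tau$. Apply Lemma~\ref{lem:count} with $\rho=2\tau\le\lambda$. By Lemma~\ref{lem:pack}, the number of such codeword-trees is at most
\[
\frac{K\lambda^{26d}(2\tau)^d}{\tau^{d-1}}=2^d\tau K\lambda^{26d}.
\]
The possible values of $\tau$ sum to less than $\lambda$. So this case contributes at most $2^dK\lambda^{26d+1}$ in total.

\textbf{Case 3:} $\tau(T)=0$. By Lemma~\ref{lem:match} with $x=1$, $T$ has at most $24d$ segments. Choose a forest $F\in\bF(n,d)$ in $T$ that separates $v_0,\dots,v_{d-1}$. It is admissible, and each of its junctions is a junction of $T$. The number of segments equals the number of junctions minus the number of components, so $F$ also has at most $24d$ segments. By Lemmas~\ref{lem:pack} and~\ref{lem:count}, there are at most $K\lambda^{24d}$ such codeword-trees.

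Summing the three cases and substituting $m=15d$ and $\lambda^2=n/m$, we get
\[
M\le2^{d+1}K\lambda^{26d+1}
=\frac{2^{181d+1}}{d!}\,n^{n-1}\lambda^{2-4d}
=\frac{2^{181d+1}(15d)^{2d-1}}{d!}\,n^{n-2d}.
\]
Since $d!\ge(d/e)^d$ and $225e<2^{10}$, the last expression is at most $(2^{191}d)^dn^{n-2d}$.
\end{IEEEproof}

\section{Balls of Trees}\label{sec:balls}

\subsection{The Average Ball Size}

It was shown in~\cite{YY} that $V(n,t)=\Theta(n^{2.5t})$ for fixed $t$. We use the same double counting, but keep track of the dependence on the radius.

\begin{lemma}\label{lem:avg}
For all $2\le d<n$, it holds that $V(n,d-1)\le32^d(n^2/d)^{d-1}(n/d)^{(d-1)/2}$.
\end{lemma}
\begin{IEEEproof}
Two trees within distance $d-1$ contain a common forest of $\bF(n,d)$. By (F2) and Cayley's formula,
\[
n^{n-2}\,V(n,d-1)\le n^{2d-4}\sum_{F\in\bF(n,d)}\prod_i|C_i|^2
=n^{2d-4}\,\frac{n!}{d!}\sum_{\substack{k_1+\dots+k_d=n\\ k_i\ge1}}\ \prod_{i}\frac{k_i^{k_i}}{k_i!}.
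\]
Use $k^k/k!\le e^k/\sqrt k$ and $n!\,e^n\le e\,n^{n+1/2}$. This gives $V(n,d-1)\le e\,n^{2d-3/2}\,\Sigma/d!$, where $\Sigma$ is the sum of $\prod_ik_i^{-1/2}$ over the same range. In every term, some $k_i$ is at least $n/d$ and the others sum to at most $n$. Hence
\[
\Sigma\le d\sqrt{\frac dn}\;e^d\Big(\sum_{k\ge1}\frac{e^{-kd/n}}{\sqrt k}\Big)^{d-1}
\le d\sqrt{\frac dn}\;e^d\Big(\frac{\pi n}{d}\Big)^{(d-1)/2}.
\]
The lemma follows from $d!\ge(d/e)^d$ and $e^{2d+1}\sqrt d\,\pi^{(d-1)/2}\le32^d$.
\end{IEEEproof}

The generalized Gilbert--Varshamov bound~\cite{Tol} states that $A(n,d)\ge n^{n-2}/V(n,d-1)$. We obtain the following.

\begin{corollary}\label{cor:GV}
For all $2\le d<n$, it holds that $r(n,d)\le(d-1)\log(n^2/d)+\frac{d-1}{2}\log(n/d)+5d$.
\end{corollary}

\subsection{The Balls of Stars and Path Trees}\label{sub:ext}

Let $L_G$ be the Laplacian matrix of a graph $G$. For $T\in\bT(n)$, let $P_T(z)=\sum_{T'\in\bT(n)}z^{\,n-1-d_\cT(T,T')}$. Give weight $z$ to the edges of $T$ and weight $1$ to all other edges of the complete graph. The weighted matrix-tree theorem then gives
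\begin{equation}\label{eq:P}
P_T(z)=n^{-2}\det\big(nI+(z-1)L_T\big).
\end{equation}

Suppose that $T$ consists of a path $\Pi$ with distinct ends $x,y$, a tree $H_1$ whose root is attached at $x$, and a tree $H_2$ whose root is attached at $y$. Here attaching means identifying the two nodes, and each $H_i$ has at least one edge. The \emph{shift} $T^*$ is obtained by attaching $H_2$ at $x$ instead of $y$. This operation, and the fact that the difference of the two Laplacian polynomials factors, are due to Csikv\'ari~\cite{Csi}. We prove the form that we need.

\begin{lemma}\label{lem:shift}
There are $c>0$ and $p_1,\dots,p_{n-4}\in[0,1]$ with $\sum_ip_i<2$ such that
\[
P_T(z)-P_{T^*}(z)=c\,(z-1)^2\prod_{i=1}^{n-4}(1-p_i+p_iz).
\]
\end{lemma}
\begin{IEEEproof}
Listing the root first, write $L_{H_i}=\left(\begin{smallmatrix}\delta_i&-b_i^{\top}\\-b_i&L_i\end{smallmatrix}\right)$, where $\delta_i\ge1$. For $s>0$, put
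\[
D_i=\det(sI+L_i),\qquad a_i=\delta_i-b_i^{\top}(sI+L_i)^{-1}b_i,\qquad B_i=L_i-b_ib_i^{\top}/\delta_i .
\]
The matrix determinant lemma gives $a_iD_i=\delta_i\det(sI+B_i)$. Let $M=sI+L_\Pi$, and let $E_x$ and $E_y$ be the diagonal matrix units at $x$ and $y$. Eliminating the non-root nodes of $H_1$ and $H_2$ by Schur complements, we get
\begin{align*}
\det(sI+L_T)&=D_1D_2\det(M+a_1E_x+a_2E_y),\\
\det(sI+L_{T^*})&=D_1D_2\det(M+(a_1+a_2)E_x).
\end{align*}
By the symmetry of the path, the cofactors of $M$ at $(x,x)$ and $(y,y)$ are equal. Let $L_0$ be $L_\Pi$ with the rows and columns of $x$ and $y$ deleted, where an empty determinant is $1$. Then
\[
\det(sI+L_T)-\det(sI+L_{T^*})=a_1a_2D_1D_2\det(sI+L_0)=\delta_1\delta_2\det(sI+B),
\]
where $B=B_1\oplus B_2\oplus L_0$ has order $n-2$.

Each $B_i$ is positive semidefinite, being a Schur complement of $L_{H_i}$, and it annihilates the all-ones vector. Moreover, $B\preceq L_1\oplus L_2\oplus L_0$, which is a principal submatrix of $L_T$. The eigenvalues of $L_T$ lie in $[0,n]$ and its trace is $2n-2$. So the eigenvalues of $B$ can be written as $0,0,np_1,\dots,np_{n-4}$, with $p_i\in[0,1]$ and $\sum_ip_i<2$. Substituting $s=n/(z-1)$ and using~\eqref{eq:P} proves the lemma with $c=\delta_1\delta_2n^{n-4}$.
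\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:ball}]
Let $Q_j$ be the coefficient of $z^j$ in $\prod_i(1-p_i+p_iz)$. These coefficients form the distribution of a sum of independent Bernoulli variables with mean less than $2$. By Darroch's theorem~\cite{Dar}, such a distribution is unimodal and every mode is within distance $1$ of the mean. Hence $Q_2\ge Q_3\ge Q_4\ge\cdots$. For $k=n-1-t\ge4$, Lemma~\ref{lem:shift} gives
\[
V_T(n,t)-V_{T^*}(n,t)=c\sum_{j\ge k}(Q_{j-2}-2Q_{j-1}+Q_j)=c\,(Q_{k-2}-Q_{k-1})\ge0 .
\]
So a shift never enlarges the ball.

A tree that is not a star has an edge joining two non-leaves. The shift along this edge increases the number of leaves. Repeating this step leads to a star, which proves the lower bound.

If $T$ is not a path tree, choose a leaf $y$ and the node $x$ of degree at least three that is nearest to $y$. Move one of the branches at $x$ that does not contain $y$ from $x$ to $y$. The new tree has fewer leaves, and $T$ is a shift of it. Repeating this step leads to a path tree, which proves the upper bound.
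\end{IEEEproof}

\begin{remark}
The theorem fails at $t=n-3$ for large $n$. By~\eqref{eq:P}, the number of edges that a uniformly random tree shares with a star tends in distribution to $1+\mathrm{Poisson}(1)$. For a path tree the limit is $\mathrm{Poisson}(2)$. Thus $V^\star(n,n-3)/n^{n-2}\to1-e^{-1}$, while $V^-(n,n-3)/n^{n-2}\to1-3e^{-2}$, which is smaller.
\end{remark}

\section{Constructions of Codes over Trees}\label{sec:const}

\subsection{A Construction of $\cT$-$(n,n^{n-2d},d)$ Codes}

The first construction is that of Graham and Sloane~\cite{GS} for constant-weight codes. It replaces the BCH codes used in~\cite{YY} and gives a constant that does not depend on $d$.

\begin{construction}\label{con:GS}
Choose a prime $p$ with $\binom n2<p<n^2$, and give the possible edges $f$ distinct labels $\alpha_f\in\F_p$. Partition $\bT(n)$ according to the $d-1$ sums $\sum_{f\in T}\alpha_f^j$, $1\le j\le d-1$, and take a largest class.
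\end{construction}

\begin{theorem}\label{th:GS}
For $2\le d<n$, Construction~\ref{con:GS} gives a code of tree distance at least $d$ and size at least $n^{n-2d}$.
\end{theorem}
\begin{IEEEproof}
The size is at least $n^{n-2}/p^{d-1}\ge n^{n-2d}$. Suppose that two trees $T,T'$ of the class are at distance $s$, where $1\le s<d$. The labels of $T\setminus T'$ and of $T'\setminus T$ form disjoint sets of size $s$ with the same first $s$ power sums. Since $s<p$, Newton's identities show that the two sets are equal, a contradiction.
\end{IEEEproof}

This completes the proofs of Theorems~\ref{th:main} and~\ref{th:red}.

\subsection{A Construction of $\cT$-$(n,M,n-k)$ Codes}\label{sub:tour}

The second construction turns a code in the Hamming metric into a code over trees. Let $q$ be a prime power with $N=2q+1\le n$, and identify $\F_q$ with $\{1,\dots,q\}$ by any bijection. For a word $\mathbf c=(c_1,\dots,c_{n-1})$ over this alphabet, let $G_{\mathbf c}$ be the graph with the edges
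\[
\langle v_i,v_{\langle i+c_i\rangle_N}\rangle,\qquad 1\le i\le n-1 .
\]
No edge arises from two different pairs $(i,c_i)$. Indeed, two opposite residues modulo $N$ cannot both lie in $\{1,\dots,q\}$, and a node $v_i$ with $i\ge N$ is never the second end of an edge. So if $G_{\mathbf c}$ and $G_{\mathbf c'}$ are trees, their tree distance equals the Hamming distance between $\mathbf c$ and $\mathbf c'$.

\begin{lemma}\label{lem:tour}
The graph $G_{\mathbf c}$ is a tree for at least a $1/n$ fraction of the words $\mathbf c$.
\end{lemma}
\begin{IEEEproof}
Consider the tournament on $\mathbb Z_N$ with arcs from $i$ to $i+1,\dots,i+q$. The graph $G_{\mathbf c}$ is a tree whenever $c_1,\dots,c_{N-1}$ select a spanning tree of this tournament directed towards $0$, since the other nodes are attached as leaves. By the directed matrix-tree theorem~\cite[Sec.~5.6]{Sta}, the number of such selections is a principal minor of order $N-1$ of the Laplacian.

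The Laplacian is circulant, so its $N$ principal minors of this order are equal. Their sum is the product of the nonzero eigenvalues. These are $q-\sum_{s=1}^q\omega^s$, where $\omega\ne1$ is an $N$-th root of unity, and each has real part $q+1/2$. Hence at least $q^{N-1}/N$ of the $q^{N-1}$ selections give a tree.
\end{IEEEproof}

\begin{construction}\label{con:tour}
Let $\mathcal D\subseteq\F_q^{n-1}$ have Hamming distance at least $d$. Choose the translate $\mathcal D+\mathbf z$ that contains the most words $\mathbf c$ for which $G_{\mathbf c}$ is a tree, and take these trees.
\end{construction}

By Lemma~\ref{lem:tour} and averaging over $\mathbf z$, this is a $\cT$-$(n,M,d)$ code with $M\ge|\mathcal D|/n$.

\begin{theorem}\label{th:AG}
There is $q=q(n)=(1/2-o(1))n$ such that, for all large $n$ and all $1\le k<n$,
\[
A(n,n-k)\ge\max\Big\{q^{\,k-\sqrt n},\ \tfrac13\,q^{\lfloor(k-1)/3\rfloor}\Big\}.
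\]
\end{theorem}
\begin{IEEEproof}
Let $p\equiv2\pmod3$ be the largest such prime with $2p^2+1\le n$, and put $q=p^2$. The prime number theorem for arithmetic progressions gives $q=(1/2-o(1))n$.

The curve $y^p+y=x^3$ over $\F_q$ has genus $p-1$ and $3q-2p+1$ rational points~\cite[Example~6.4.2]{Sti}. For large $n$ this is at least $n$ points. Evaluate at $n-1$ of them the functions whose only pole is at one further rational point and has order at most $k-1$. By the standard bounds for algebraic geometry codes~\cite[Sec.~2.2]{Sti}, this gives a code of Hamming distance at least $n-k$ and dimension at least $k-p+1$. Construction~\ref{con:tour} yields $A(n,n-k)\ge q^{k-p+1}/n\ge q^{k-\sqrt n}$ for large $n$.

For the second bound, let $j=\lfloor(k-1)/3\rfloor$. Since $3q\ge n$, we can choose $n-1$ evaluation points in $\F_q$, using no element more than three times. Two distinct polynomials of degree at most $j$ agree in at most $3j\le k-1$ of these positions. Construction~\ref{con:tour} yields $A(n,n-k)\ge q^{j+1}/n\ge q^j/3$.
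\end{IEEEproof}

Parts a)--c) of Theorem~\ref{th:large} follow from Theorem~\ref{th:AG} and~\eqref{eq:easy}. In part c), for $k\le3$ we use $A(n,n-k)\ge A(n,n-1)=\lfloor n/2\rfloor$. Theorem~\ref{th:AG} also shows that $A(n,n-3j-1)=\Omega(n^j)$ for every fixed $j$. For general $j$, this size was reached in~\cite{LZCZ} only when $n-d$ is of order $\log n/\log\log n$.

\subsection{A Construction of $\cT$-$(n,(1/2-o(1))n^2,n-3)$ Codes}\label{sub:n3}

Affine maps were used in~\cite{LZCZ} to obtain $\Omega(n^2)$ trees at distance $n-4$. To reach distance $n-3$, we use the cycles of affine maps. We complete them to trees so that two trees share a new edge only when they have an intersection to spare.

Let $q\ge4$ be a power of two and $n=q+2$. The nodes are the elements of $\F_q$ and two further nodes $u,w$. Let $\mathcal A$ contain exactly one element from each pair $\{a,a^{-1}\}$ of primitive elements. Then $|\mathcal A|=\varphi(q-1)/2$, where $\varphi$ is Euler's function. Let $H$ contain exactly one element from each pair $\{x,x+1\}$, and fix an injection $\sigma:\mathcal A\to\F_q\setminus H$.

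For $a\in\mathcal A$ and $c\in\F_q$, let $f_{a,c}(x)=c+a(x+c)$. The edges $\langle x,f_{a,c}(x)\rangle$ with $x\ne c$ form a cycle $Z_{a,c}$ through all of $\F_q\setminus\{c\}$. Since $x+f_{a,c}(x)=(1+a)(x+c)$, exactly one edge of this cycle has the form $\langle h,h+1\rangle$. Denote its end in $H$ by $h_{a,c}$.

\begin{construction}\label{con:n3}
For $(a,c)\in\mathcal A\times\F_q$, obtain $T_{a,c}$ from $Z_{a,c}$ by deleting $\langle h_{a,c},h_{a,c}+1\rangle$ and adding three edges:
\begin{enumerate}
\item $\langle u,\sigma(a)\rangle$;
\item $\langle w,h_{a,c}\rangle$;
\item $\langle u,c\rangle$ if $c\in H$, and $\langle w,c\rangle$ if $c\notin H$.
\end{enumerate}
\end{construction}

\begin{theorem}\label{th:n3}
The graphs $T_{a,c}$ form a $\cT$-$(q+2,\ q\varphi(q-1)/2,\ q-1)$ code.
\end{theorem}
\begin{IEEEproof}
The graph $T_{a,c}$ has $q+1$ edges. It contains a path through $\F_q\setminus\{c\}$, and $w$ is attached to this path. If $\sigma(a)\ne c$, then $u$ is attached to the path and $c$ is attached to $u$ or $w$. If $\sigma(a)=c$, then $c\notin H$, so $c$ is attached to $w$ and $u$ is attached to $c$. In both cases the graph is connected, and hence it is a tree.

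Let $(a,c)\ne(a',c')$, and write $f,f'$ and $h,h'$ for the corresponding maps and elements of $H$. An edge $\langle x,f(x)\rangle$ of the first cycle lies on the second only if $f'(x)=f(x)$ or $f'(f(x))=x$. The first equation has at most one solution, and it has none if $a=a'$. The second has exactly one solution, since $aa'\ne1$. If $c=c'$, the only solution of either equation is $x=c$, which gives no edge. If $h=h'$, then one common edge of the cycles is deleted. Writing $[\,\cdot\,]$ for an indicator, the two paths therefore share at most
\[
2-[a=a']-2[c=c']-[h=h']
\]
edges.

By the choice of $H$ and $\sigma$, added edges of different types never coincide. So the two trees share exactly $[a=a']+[h=h']+[c=c']$ added edges. In total they share at most two edges, and their distance is at least $n-3=q-1$.
\end{IEEEproof}

Now let $q=2^p$ with $p$ prime. Every prime factor of $q-1$ is congruent to $1$ modulo $p$, so there are at most $p/\log p$ such factors and each exceeds $p$. Thus $\varphi(q-1)\ge(1-1/\log p)(q-1)$. Theorem~\ref{th:n3} and the bound $A(n,n-3)\le n(n+2)/2$ of~\cite{LZCZ} prove part d) of Theorem~\ref{th:large}.

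\section{Conclusion}\label{sec:conc}

We determined the order of $A(n,d)$ for every fixed $d$. We also found the asymptotic redundancy for $d=n^{o(1)}$, the asymptotic value of $\log A(n,d)$ for $n-d\gg\sqrt n$, and the extremal balls for every radius up to $n-5$. The following problems are not settled here.
\begin{enumerate}
\item Decide whether $r(n,d)=(d-1)\log(n^2/d)+\cO(d)$ for all $d$. For $d=n^\alpha$ with $0<\alpha<1$ our bounds differ in the leading term, by a factor that reaches $6/5$ at $\alpha=1/3$.
\item Find the limit of $A(n,d)/n^{n-2d}$ for fixed $d$, if it exists.
\item Find the exponent of $A(n,n-k)$ for fixed $k\ge4$, and extend part d) of Theorem~\ref{th:large} to all $n$.
\item Decide whether Theorem~\ref{th:ball} holds for $t=n-4$.
\end{enumerate}

\end{document}
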